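\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\co}{\colon}
\newcommand{\wt}{\widetilde}
\newcommand{\pp}[2]{(\underline{#1},\underline{#2})^K}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\overline{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}

\title[On the graph products of pairs]{On the graph products of pairs and the loop homology of arbitrary polyhedral products}
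\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai proved that, over a flag complex, the classifying space of a graph product of simplicial groups or of connected Hopf algebras is a polyhedral product. We extend this to pairs and to all simplicial complexes $K$. For pairs of simplicial groups we find the exact connectivity of the comparison map. For pairs of algebras we construct an explicit differential graded algebra which takes the place of the graph product when $K$ is not flag. As a consequence we express the Pontryagin algebra of $\Omega\pp{X}{A}$ over any field, for every $K$ and all pointed pairs, in terms of the Yoneda algebra of the Stanley--Reisner ring and the action of $H_*(\Omega X_i)$ on the homology coalgebra of the homotopy fiber of $A_i\to X_i$. The coproduct is determined as well.
\end{abstract}

\maketitle

\section{Introduction}
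Over a field $k$, the loop homology of a wedge $X_1\vee X_2$ is the free product of the algebras $H_*(\Omega X_i)$. If the base points are replaced by subspaces $A_i$, the wedge becomes $(X_1\times A_2)\cup(A_1\times X_2)$, and its loop homology need not be the corresponding pushout of algebras. For $(X_i,A_i)=(BS^3,BS^1)$ that pushout is the free product $\Lambda[x_1]*\Lambda[x_2]$ with $|x_i|=3$, whereas the loop homology is $\Lambda[x_1,x_2]\otimes k[w]$ with $|w|=4$.

These spaces are the simplest polyhedral products
\[
\pp{X}{A}=\bigcup_{\sigma\in K}\Big(\prod_{i\in\sigma}X_i\times\prod_{i\notin\sigma}A_i\Big),
\]
where $K$ is a simplicial complex on $[m]=\{1,\dots,m\}$. When $K$ is flag and every $A_i$ is a point, they are governed by graph products. Cai \cite[Theorem 2.1]{Cai} proved that $\underline{\W(G)}^K\to\W(\underline{G}^K)$ is then a weak equivalence for all simplicial groups $G_i$. He proved the analogue for bar constructions of connected Hopf algebras \cite[Theorem 5.2]{Cai}, and showed that $H_*(\Omega\underline{X}^K)$ is the graph product of the Hopf algebras $H_*(\Omega X_i)$ if the $X_i$ are simply connected \cite[Corollary 4.3]{Cai}.

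Some results are known outside this setting. For $A_i=*$, simply connected $X_i$ and any $K$, Dobrinskaya \cite{Dob} described the loop homology algebra by means of diagonal arrangements, and Stanton and Vylegzhanin \cite{SV26} wrote it as a colimit over the cliques of $K$. Vylegzhanin \cite{Vyl} gave a presentation for the pair $(D^2,S^1)$ and flag $K$. For general pairs, Davis \cite{Dav} computed the fundamental group, and Stanton and Vylegzhanin \cite{SV25} found the Poincar\'e series of the loop homology when $\pp{X}{A}$ is simply connected and of finite type. We are not aware of an earlier description of the product for general pairs, even over flag complexes.

Here we treat all complexes and all pairs. Let $Y_i$ be the homotopy fiber of $A_i\to X_i$. The Hopf algebra $B_i=H_*(\Omega X_i)$ acts on the coalgebra $C_i=H_*(Y_i)$. From this action we form an algebra
\[
T_i=\bigoplus_{n\ge0}T_i^n,\qquad T_i^n=(s^{-1}\wt H_*(Y_i))^{\otimes n}\otimes B_i,
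\]
with a derivation $\delta_i$ (see \eqref{def:T}). The $\NN^m$-graded Yoneda algebra $E_K=\Ext_{k[K]}(k,k)$ of the Stanley--Reisner ring has canonical derivations $\partial_1,\dots,\partial_m$. Our main result, Theorem \ref{thm:hom}, is an isomorphism of algebras
\[
H_*(\Omega\pp{X}{A};k)\cong
\Big\{x\in\bigoplus_{\alpha\in\NN^m}(E_K)_\alpha\otimes\bigotimes_{i=1}^m T_i^{\alpha_i}\ \Big|\ (\partial_i+\delta_i)x=0\text{ for all }i\Big\}.
\]
No simple connectivity or finite type is assumed, and the $A_i$ may be disconnected. The algebra $E_K$ depends only on $K$ and $k$. It is the value of the left-hand side on the pair $(\mathbb{C}P^\infty,*)$, and we take it as given. Theorem \ref{thm:cop} determines the coproduct, by a universal family of coalgebra maps rather than a closed formula. Hence the Hopf algebra $H_*(\Omega\pp{X}{A};k)$ depends only on $K$ and the pointed $B_i$-module coalgebras $C_i$.

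The formula comes from an extension of Cai's theorem on bar constructions. For pairs of algebras $R_i\subset S_i$ we define a dg algebra $\cL_K$ using noncommutative differential forms. Its bar construction is the polyhedral product of the bar constructions for \emph{every} $K$, and it is quasi-isomorphic to the graph product when $K$ is flag (Theorem \ref{thm:alg}). Applied to simplicial group rings, it models the chains on the loop space over any commutative ring (Theorem \ref{thm:chains}).

The model also shows exactly how far Cai's theorem on simplicial groups extends. For simplicial subgroups $G_i'\subset G_i$ and any $K$, the homotopy fiber of
\[
\phi\co\pp{\W G}{\W G'}\longrightarrow\W\big(\pp{G}{G'}\big)
\]
has its first nonzero homotopy group in dimension $\min_I(|I|-1+c(I))$. Here $I$ runs over the missing faces of $K$ with at least three vertices, and $c(I)$ is the least degree in which $\bigwedge_{i\in I}G_i/G_i'$ has nonzero reduced homology (Theorem \ref{thm:conn}). Panov, Ray and Vogt \cite{PRV} treated this connectivity question for $G_i'=1$ and $G_i=\ZZ/2$, $\ZZ$ or $S^1$, and we use their idea of modelling the loop space by a homotopy colimit of groups. The flag case of Theorem \ref{thm:conn} also follows by applying Davis's asphericity theorem \cite{Dav} in each simplicial degree. The surjectivity on loop homology that occurs in our proof reflects a splitting theorem of Panov and Theriault \cite{PT}.

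Section \ref{sec:alg} deals with algebras and Section \ref{sec:grp} with simplicial groups. The Pontryagin algebra is computed in Section \ref{sec:hom} and its coproduct in Section \ref{sec:cop}. Section \ref{sec:app} is an appendix containing the facts on amalgams of algebras that we use.

\section{On the graph products of pairs of algebras}\label{sec:alg}
Throughout, $K$ is a simplicial complex on $[m]$ containing the empty set and all vertices. A \emph{missing face} is a minimal subset of $[m]$ not in $K$, so $K$ is flag when all its missing faces have two vertices. For $\sigma\subset[m]$ let $\Delta_\sigma$ be the complex of all subsets of $\sigma$. Unless otherwise stated, $k$ is a commutative ring. We use the Koszul sign rule. For a simplicial dg algebra, $\Tot$ denotes the total complex of normalized chains, with the shuffle product.

\subsection{A cobar construction with derivations}
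Let $\cE_K$ be the free $k$-algebra on generators $\chi_\alpha$, where $0\ne\alpha\in\NN^m$ and $\supp\alpha\in K$. The generator $\chi_\alpha$ has degree $2|\alpha|-1$, multidegree $\alpha$ and \emph{height} $|\alpha|-1$, and all three gradings are additive. Put
\[
d\chi_\alpha=\sum_{\beta+\gamma=\alpha,\ \beta,\gamma\ne0}\chi_\beta\chi_\gamma .
\]
This is the cobar construction on the dual of $k[K]$, so its homology is $E_K=\Ext_{k[K]}(k,k)$. The part of $\Ext^s$ of multidegree $\alpha$ has height $|\alpha|-s$. Write $u_i=\chi_{e_i}$. We need two standard facts.
\begin{itemize}
\item[(E1)] $E_{\Delta_\sigma}$ is the exterior algebra on the $u_i$, $i\in\sigma$.
\item[(E2)] If $K$ is flag, then $E_K$ is $k$-free and concentrated in height $0$.
\end{itemize}
Over a field, (E2) is Fr\"oberg's theorem \cite{Fro} that $k[K]$ is Koszul. The general case follows by universal coefficients, since each multidegree of $\cE_K$ has finite rank.

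Let $\partial_i$ be the derivation of degree $-1$ with $\partial_iu_i=1$ which kills all other generators. Checking on generators, the $\partial_i$ square to zero and anticommute with one another and with $d$. The only nontrivial case is $\partial_id\chi_\alpha=\chi_{\alpha-e_i}-\chi_{\alpha-e_i}=0$. Thus the $\partial_i$ act on $E_K$.

A \emph{multicomplex} is a graded module $T=\bigoplus_{\beta\in\NN^m}T^\beta$ with anticommuting square-zero operators $\delta_i\co T^\beta\to T^{\beta+e_i}$ of degree $-1$. For $E=\cE_K$ or $E_K$, put $D_i=\partial_i\otimes1+1\otimes\delta_i$ on $E\otimes T$, and define
\[
E\diamond T=\Big\{x\in\bigoplus_{\alpha}E_\alpha\otimes T^\alpha\ \Big|\ D_1x=\dots=D_mx=0\Big\}.
\]
If $T$ is a multigraded algebra and the $\delta_i$ are derivations, this is a subalgebra of $E\otimes T$. For $I=\{i_1<\dots<i_r\}$ write $u_I=u_{i_1}\cdots u_{i_r}$.

\begin{lem}\label{lem:split}
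Let $M$ be a graded algebra with anticommuting square-zero odd derivations $D_1,\dots,D_m$, and with odd elements $u_j$ such that $D_iu_i=1$ and $D_iu_j=0$ for $i\ne j$. Put $Z(M)=\bigcap_i\ker D_i$.
\begin{itemize}
\item[(a)] Every element of $M$ is uniquely a sum $\sum_{I\subset[m]}u_Iz_I$ with $z_I\in Z(M)$.
\item[(b)] If $M$ is a dg algebra whose differential anticommutes with the $D_i$ and kills the $u_j$, then $H(Z(M))\to Z(H(M))$ is an isomorphism of algebras.
\item[(c)] For $E=\cE_K$ or $E_K$, with the derivations $\partial_i$, the projection $\sum u_Iz_I\mapsto z_\emptyset$ induces an isomorphism
\begin{equation}\label{iso:add}
E\diamond T\cong\bigoplus_\alpha Z(E)_\alpha\otimes T^\alpha .
\end{equation}
It commutes with $d$ and is natural in the multicomplex $T$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The identity $x=D_1(u_1x)+u_1D_1x$ writes $x$ as $a+u_1b$ with $a,b\in\ker D_1$. Applying $D_1$ shows that $a$ and $b$ are unique. The subalgebra $\ker D_1$ contains $u_2,\dots,u_m$ and is stable under $D_2,\dots,D_m$, so we conclude by induction.

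(b) The decomposition in (a) is one of complexes. Hence $H(Z(M))$ embeds in $Z(H(M))$, and $H(M)=\bigoplus_Iu_IH(Z(M))$. Now compare with (a) for $H(M)$.

(c) Write $x=\sum u_Ix_I$ with $x_I\in Z(E)\otimes T$. For $i\notin I$, the coefficient of $u_I$ in the equation $D_ix=0$ gives $x_{I\cup\{i\}}=\pm\delta_ix_I$. So $x\in E\diamond T$ is determined by $x_\emptyset$. Conversely, for $y\in Z(E)_\alpha\otimes T^\alpha$, the element $x=D_m\cdots D_1(u_1\cdots u_my)$ lies in $E\diamond T$ and has $x_\emptyset=y$.
\end{proof}

\subsection{The model}
A pair $R\subset S$ of graded $k$-algebras is \emph{admissible} if $R$ is $k$-free and $S/R$ is a free graded left $R$-module. Examples are the group rings of a subgroup and a group, the pair $k\subset S$ for any nonzero algebra over a field, and pairs of connected Hopf algebras over a field \cite{MM}.

Let $\cT(S,R)$ be the algebra of noncommutative differential forms of $S$ relative to $R$ \cite[\S2]{CQ}. It is the universal graded algebra under $S$ with a square-zero derivation $\delta$ of degree $-1$ vanishing on $R$. Its $n$-forms $s_0\,\delta s_1\cdots\delta s_n$ make up the module
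\[
\cT^n=S\otimes_R(S/R)^{\otimes_Rn}.
\]
It is the tensor algebra over $S$ of $\cT^1$, and $\delta s\mapsto s\otimes1-1\otimes s$ identifies $\cT^1$ with the kernel of $S\otimes_RS\to S$.

Let $V^n=(S/R)^{\otimes_Rn}$, with $V^0=R$. This is a free left $R$-module, so
\[
0\longrightarrow V^n\longrightarrow\cT^n\xrightarrow{\ \delta\ }V^{n+1}\longrightarrow0
\]
is exact and splits over $k$. Thus $V^n$ is the module of closed $n$-forms.

Now fix admissible pairs $R_i\subset S_i$, $i\in[m]$, and put
\[
S^\sigma=\bigotimes_{i\in\sigma}S_i\otimes\bigotimes_{i\notin\sigma}R_i,\qquad R=S^\emptyset,\qquad \cT=\bigotimes_{i=1}^m\cT(S_i,R_i).
\]
The \emph{graph product} $\pp{S}{R}$ is the colimit of the algebras $S^\sigma$, $\sigma\in K$. In the multicomplex $\cT$, the common kernel of the $\delta_i$ in multidegree $\alpha$ is $V^\alpha=\bigotimes_iV_i^{\alpha_i}$, and multiplication gives isomorphisms $V^\beta\otimes_RV^\gamma\cong V^{\beta+\gamma}$. We define dg algebras containing $R$ by
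\[
\cL_K=\cE_K\diamond\cT,\qquad \cL^\sigma=\cE_{\Delta_\sigma}\diamond\cT .
\]
They are graded by height, and $d$ lowers the height by one. Setting all $\chi_\alpha$ equal to zero gives a map of dg algebras $\epsilon\co\cL_K\to S^{[m]}$.

For a diagram $Q\co\sigma\mapsto Q^\sigma$ on the poset $K$, its \emph{simplicial replacement} is the simplicial object
\[
\sr_p(Q)=\coprod_{\sigma_0\subseteq\dots\subseteq\sigma_p\in K}Q^{\sigma_0},
\]
where the coproduct is taken under $Q^\emptyset$. Faces delete a term of the chain and degeneracies repeat one. There is an augmentation $\sr(Q)\to\colim Q$.

Call $Q$ \emph{free} if there are objects $N_\tau$ under $Q^\emptyset$ with $Q^\sigma=\coprod_{\emptyset\ne\tau\subseteq\sigma}N_\tau$, compatibly in $\sigma$. Then $\sr_p(Q)$ has one copy of $N_\tau$ for each chain with $\tau\subseteq\sigma_0$, and inserting $\tau$ at the front of the chain is an extra degeneracy. So the augmentation of a free diagram is a simplicial homotopy equivalence, and it remains one after any functor is applied.

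Here is the main theorem of this section. We write $\bar B$ for the normalized bar construction.

\begin{thm}\label{thm:alg}
Let $K$ be any simplicial complex and let $R_i\subset S_i$ be admissible pairs.
\begin{itemize}
\item[(a)] There are quasi-isomorphisms of dg algebras, natural in the pairs,
\begin{equation}\label{zigzag}
\Tot\sr(S)\xleftarrow{\ \epsilon\ }\Tot\sr(\cL)\longrightarrow\cL_K .
\end{equation}
The homology of $\cL_K$ in height $0$ is $\pp{S}{R}$. If $K$ is flag, then $\cL_K\to\pp{S}{R}$ is a quasi-isomorphism.
\item[(b)] If $k$ is a field and the $S_i$ are augmented, then $\bar B(\cL_K)$ is naturally quasi-isomorphic to the polyhedral product
\[
\pp{\bar BS}{\bar BR}=\sum_{\sigma\in K}\bar B(S^\sigma)\subset\bar B(S^{[m]}).
\]
If $K$ is flag, the canonical map $\pp{\bar BS}{\bar BR}\to\bar B(\pp{S}{R})$ is a quasi-isomorphism.
\end{itemize}
\end{thm}

For flag $K$, connected Hopf algebras $S_i$ and $R_i=k$, the last sentence is \cite[Theorem 5.2]{Cai}. The proof needs two lemmas.

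\begin{lem}\label{lem:simplex}
The map $\epsilon$ restricts to a quasi-isomorphism $\cL^\sigma\to S^\sigma$.
\end{lem}
\begin{proof}
For $j\notin\sigma$, only $0$-forms of the $j$th pair occur in $\cL^\sigma$, and the equation $D_jx=0$ says that they lie in $R_j$. We may therefore apply Lemma \ref{lem:split}, with index set $\sigma$, to $T=\bigotimes_{i\in\sigma}\cT(S_i,R_i)\otimes\bigotimes_{j\notin\sigma}R_j$. This gives $\cL^\sigma\cong\bigoplus_\alpha Z(\cE_{\Delta_\sigma})_\alpha\otimes T^\alpha$, and $\epsilon$ is the projection to the summand $T^0=S^\sigma$. By Lemma \ref{lem:split}(b) and (E1), $Z(\cE_{\Delta_\sigma})_\alpha$ is acyclic for $\alpha\ne0$. Since $T^\alpha$ is $k$-free, the other summands are acyclic.
\end{proof}

\begin{lem}\label{lem:free}
After forgetting differentials, $\sigma\mapsto\cL^\sigma$ is a free diagram of algebras with colimit $\cL_K$. Each $\cL^\sigma/R$ is a free left $R$-module in every height.
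\end{lem}
\begin{proof}
Let $L$ be $K$ or $\Delta_\sigma$. Filter $\cL_L=\cE_L\diamond\cT$ increasingly by the degree of the factor $\cE_L$. The operator $\partial_i$ lowers this degree and $\delta_i$ preserves it. Hence the leading term of an element of $\cL_L$ is killed by every $\delta_i$, and we have an embedding of algebras
\[
\gr\cL_L\hookrightarrow\bigoplus_\alpha(\cE_L)_\alpha\otimes V^\alpha=R\langle W_L\rangle,
\qquad W_L=\bigoplus_{\alpha\ne0,\ \supp\alpha\in L}\chi_\alpha\otimes V^\alpha .
\]
Here $R\langle-\rangle$ is the tensor algebra of an $R$-bimodule. The equality holds because $\cE_L$ is free and $V^\beta\otimes_RV^\gamma\cong V^{\beta+\gamma}$.

For $\supp\alpha\in L$ define $R$-bimodules $R\subset U_\alpha\subset\cL_L$ by
\[
U_\alpha=R\oplus(\chi_\alpha\otimes V^\alpha)\quad\text{if }|\alpha|\ge2,\qquad
U_{e_i}=\{x-u_i\delta_ix\mid x\in S^{\{i\}}\}.
\]
The second lies in $\cL_L$ because $x-u_i\delta_ix=D_i(u_ix)$ and $D_j(u_ix)=0$ for $j\ne i$. In both cases the leading term identifies $U_\alpha/R$ with $\chi_\alpha\otimes V^\alpha$.

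Let $\cN_\alpha$ be the quotient of $R\langle U_\alpha\rangle$ in which $1\in U_\alpha$ is identified with the unit, and let $\cN$ be the coproduct of these algebras under $R$. Filter $\cN$ by giving $R$ weight $0$ and $U_\alpha$ weight at most $2|\alpha|-1$. Then $\gr\cN$ is generated by the images of $R$ and of the $U_\alpha/R$, and we obtain maps
\[
R\langle W_L\rangle\twoheadrightarrow\gr\cN\longrightarrow\gr\cL_L\hookrightarrow R\langle W_L\rangle
\]
whose composite is the identity. All three are therefore isomorphisms, and so is $\cN\to\cL_L$. Grouping the $\cN_\alpha$ by the support of $\alpha$ proves the first statement. The second holds because each $V^\alpha$ is a free left $R$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
(a) By Lemmas \ref{lem:simplex}, \ref{lem:free} and \ref{lem:amalg}(b), the map $\sr_p(\cL)\to\sr_p(S)$ is a quasi-isomorphism for each $p$. By Lemma \ref{lem:free}, the augmentation $\sr(\cL)\to\cL_K$ is a simplicial homotopy equivalence in each height. The height and $p$ are both nonnegative, so the two maps in \eqref{zigzag} are quasi-isomorphisms. They preserve the sum of $p$ and the height. Hence the homology of $\cL_K$ in height $0$ is $\pi_0\sr(S)=\pp{S}{R}$. If $K$ is flag, the direct summand $Z(\cE_K)$ of $\cE_K$ has homology only in height $0$, by (E2). By \eqref{iso:add}, so does $\cL_K$.

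(b) Consider the maps
\[
\Tot\sr(\bar BS)\longrightarrow\Tot\bar B(\sr S)\longleftarrow\Tot\bar B(\sr\cL)\longrightarrow\bar B(\cL_K).
\]
The first two are quasi-isomorphisms for each $p$, by Lemma \ref{lem:amalg}(c) and the proof of (a), respectively. The third comes from a simplicial homotopy equivalence in each bar length and height, so it is a quasi-isomorphism too.

Choose bases of the augmentation ideals of the $R_i$ and extend them to those of the $S_i$. Each resulting basis element of $\bar B(S^{[m]})$ lies in a smallest $\bar B(S^\tau)$. So $\sigma\mapsto\bar B(S^\sigma)$ is a free diagram of vector spaces in each bar length, and $\Tot\sr(\bar BS)\to\pp{\bar BS}{\bar BR}$ is a quasi-isomorphism. All these complexes map compatibly to $\bar B(\pp{S}{R})$, and the flag case follows from (a).
\end{proof}

\section{On the classifying spaces}\label{sec:grp}
Let $G_i'\subset G_i$ be simplicial groups and let $Y_i=G_i/G_i'$, pointed by the trivial coset. Put $G^\sigma=\prod_{i\in\sigma}G_i\times\prod_{i\notin\sigma}G_i'$ and
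\[
\Gamma=\pp{G}{G'}=\colim_{\sigma\in K}G^\sigma .
\]
Thus $\Gamma$ is the free product of the $G_i$ modulo the relations $[G_i,G_j']=1$ for $i\ne j$ and $[G_i,G_j]=1$ for edges $\{i,j\}\in K$. For discrete groups this is the graph product of pairs of Januszkiewicz and \'Swi\k{a}tkowski (see \cite{Dav}). The maps $G^\sigma\to\Gamma$ induce
\[
\phi\co\pp{\W G}{\W G'}=\bigcup_{\sigma\in K}\W(G^\sigma)\longrightarrow\W\Gamma .
\]
For $I\subset[m]$ let $c(I)\in\NN\cup\{\infty\}$ be the least $j$ with $\wt H_j(\bigwedge_{i\in I}Y_i;\ZZ)\ne0$.

\begin{thm}\label{thm:conn}
Let $F$ be the homotopy fiber of $\phi$, and let
\[
n=\min\{\,|I|-1+c(I)\mid I\text{ is a missing face of }K,\ |I|\ge3\,\},
\]
with $\min\emptyset=\infty$. Then $F$ is $(n-1)$-connected, and $\pi_n(F)\ne0$ if $n<\infty$. In particular, $\phi$ is a weak equivalence if and only if $\bigwedge_{i\in I}Y_i$ is acyclic for every missing face $I$ with $|I|\ge3$.
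\end{thm}

For flag $K$ and $G_i'=1$ this is \cite[Theorem 2.1]{Cai}. We deduce it from a chain model. Applying the construction $\cL_K$ to the pairs $kG_i'\subset kG_i$ in each simplicial degree gives a simplicial dg algebra $\cL_K(kG,kG')$. Let $\wt\Gamma$ be the diagonal of the bisimplicial group $\sr(G)$.

\begin{thm}\label{thm:chains}
The space $\W\wt\Gamma$ is naturally weakly equivalent to $\pp{\W G}{\W G'}$ over $\W\Gamma$. For every commutative ring $k$, the dg algebra $C_*(\wt\Gamma;k)$ is naturally quasi-isomorphic to $\Tot\cL_K(kG,kG')$ over $C_*(\Gamma;k)$.
\end{thm}
\begin{proof}
In each dimension, $\sigma\mapsto\W(G^\sigma)$ is a free diagram of sets, since every simplex lies in a smallest $\W(G^\tau)$. Hence the diagonal of $\sr(\W G)$ maps by a weak equivalence to $\pp{\W G}{\W G'}$.

Whitehead's theorem, in the form of Kan and Thurston (\cite{KT}, see \cite[Theorem 2.2]{Cai}), says that $\W P_1\cup_{\W P_0}\W P_2\to\W(P_1*_{P_0}P_2)$ is a weak equivalence for monomorphisms $P_0\to P_1,P_2$ of simplicial groups. By iteration, $\sr_p(\W G)\to\W(\sr_pG)$ is a weak equivalence for each $p$. Finally, the diagonal of $p\mapsto\W(\sr_pG)$ and the space $\W\wt\Gamma$ are both naturally equivalent to the diagonal of the trisimplicial nerve of $\sr(G)$. This proves the first statement.

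Group rings preserve colimits, so $k[\sr G]=\sr(kG)$. The shuffle map from its total complex to $C_*(\wt\Gamma;k)$ is a quasi-isomorphism of dg algebras. Now apply \eqref{zigzag} in each simplicial degree of the $G_i$ and totalize. In each such degree, all three terms of \eqref{zigzag} map to their common zeroth homology $k\Gamma$.
\end{proof}

Next we describe the forms on a group ring. Let $B$ be a cocommutative graded Hopf algebra acting on a cocommutative graded coalgebra $C$, so that $B\otimes C\to C$ is a coalgebra map. Let $y_0\in C$ be group-like and let $\bar C$ be the kernel of the counit $\varepsilon$. Write $[c]=s^{-1}c$, of degree $|c|-1$. Define
\[
T(B,C)=\bigoplus_{n\ge0}T^n,\qquad T^n=(s^{-1}\bar C)^{\otimes n}\otimes B,
\]
to be the smash product of $B$ with the tensor algebra on $s^{-1}\bar C$, with a derivation $\delta$, as follows:
\begin{equation}\label{def:T}
\begin{gathered}
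b\,[c]=\sum(-1)^{|b|+|b''||c|}[b'c]\,b'',\\
\delta b=\sum[b'y_0-\varepsilon(b')y_0]\,b'',\qquad
\delta[c]=\sum(-1)^{|c'|}[c'][c''].
\end{gathered}
\end{equation}
Here $\sum b'\otimes b''=\Delta b$ and $\sum c'\otimes c''=\Delta c-c\otimes y_0-y_0\otimes c$. For group-like $g\in B$ and $y\in C$ the formulas read
\[
g[c]=[gc]g,\qquad\delta g=[gy_0-y_0]g,\qquad\delta[y-y_0]=[y-y_0]^2 .
\]
From these one checks that $\delta$ is a well-defined derivation and $\delta^2=0$. The same computation applies in general, with a repeated variable read as a coproduct.

\begin{lem}\label{lem:forms}
For discrete groups $G'\subset G$ and $Y=G/G'$, there is a natural isomorphism $\cT(kG,kG')\cong T(kG,kY)$ of algebras, commuting with $\delta$.
\end{lem}
\begin{proof}
In $T(kG,kY)$ we have $\delta G'=0$, so the universal property gives a map from $\cT(kG,kG')$. Both sides are tensor algebras over $kG$ on their parts with $n=1$. On these parts the map is the restriction of the isomorphism $kG\otimes_{kG'}kG\to kY\otimes kG$, $g_0\otimes g_1\mapsto g_0y_0\otimes g_0g_1$, to the kernels of the projections to $kG$.
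\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Take $k=\ZZ$. Regard $Z_\alpha=Z(\cE_K)_\alpha$ as a complex of free abelian groups graded by height. It is a direct summand of $(\cE_K)_\alpha$. Let $K^f$ be the flag complex with the same edges as $K$. Every face of $K^f$ outside $K$ contains a missing face of $K$ with at least three vertices. We call such missing faces \emph{large}.

If $\supp\alpha$ contains no large missing face, then $(\cE_K)_\alpha=(\cE_{K^f})_\alpha$. Otherwise let $I\subset\supp\alpha$ be a large missing face of least size. Then these two complexes agree in heights at most $|I|-2$, so their homology groups agree in heights at most $|I|-3$. By (E2), $H_0(Z_\alpha)$ is free in both cases. Therefore
\[
Z_\alpha\cong H_0(Z_\alpha)\oplus Z'_\alpha,\qquad Z'_\alpha=\ker(Z_\alpha\to H_0(Z_\alpha)).
\]
Again by (E2), $Z'_\alpha$ is acyclic in the first case, and has no homology below height $|I|-2$ in the second.

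If $\alpha$ is the indicator vector of a large missing face $I$, then $Z(\cE_{\Delta_I})_\alpha$ is acyclic, and its quotient by $Z_\alpha$ is $\ZZ\chi_\alpha$. Hence the homology of $Z'_\alpha=Z_\alpha$ is a single $\ZZ$, in height $|I|-2$.

By Lemma \ref{lem:forms}, the simplicial module $\cT^\alpha$ is, up to a shift by $-|\alpha|$, the reduced linearization of
\[
Y^{(\alpha)}=Y_1^{\wedge\alpha_1}\wedge\dots\wedge Y_m^{\wedge\alpha_m}\wedge(G^{[m]})_+ .
\]
An element of $Z_\alpha$ of height $h$ has degree $|\alpha|+h$. So Theorem \ref{thm:chains} and \eqref{iso:add} show that $H_*(\wt\Gamma)\to H_*(\Gamma)$ is onto, with kernel
\[
\bigoplus_\alpha H_*\big(Z'_\alpha\otimes\wt C_*(Y^{(\alpha)})\big).
\]
If $I\subset\supp\alpha$, then $Y^{(\alpha)}$ has no reduced homology below degree $c(I)$. If $\alpha$ is the indicator vector of $I$, then $\bigwedge_{i\in I}Y_i$ is a retract of $Y^{(\alpha)}$. By the K\"unneth theorem, the kernel vanishes below degree $n-1$, and it is nonzero in degree $n-1$ if $n<\infty$.

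Since $n\ge2$, the map $\wt\Gamma\to\Gamma$ is bijective on $\pi_0$. On the identity components $\wt\Gamma^0\to\Gamma^0$ it is onto on $\pi_1=H_1$. Hence $F$ is simply connected. Translating between components, we see that the first nonzero group $H_j(\Gamma^0,\wt\Gamma^0)$ of this map occurs at $j=n$. The homotopy fibration $\wt\Gamma^0\to\Gamma^0\to F$ has a Serre spectral sequence
\[
H_a(F,*;H_b(\wt\Gamma^0))\Longrightarrow H_{a+b}(\Gamma^0,\wt\Gamma^0).
\]
It shows that the first nonzero group $\wt H_j(F)$ also occurs at $j=n$. The Hurewicz theorem finishes the proof.
\end{proof}

\section{On the Pontryagin algebra}\label{sec:hom}
In this section and the next, $k$ is a field and homology has coefficients in $k$. A \emph{pair} is a pointed $CW$ pair $(X,A)$ with $X$ connected. This is no restriction, since loops see only the component of the base point. The subspace $A$ need not be connected.

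Let $Y$ be the space of paths in $X$ from the base point to $A$. The loop space $\Omega X$ acts on $Y$ by concatenation, so $B=H_*(\Omega X)$ acts on the coalgebra $C=H_*(Y)$. We let $y_0$ be the class of the constant path.

\begin{thm}\label{thm:hom}
For every simplicial complex $K$ and all pairs $(X_i,A_i)$ there is an isomorphism of graded algebras, natural in the pairs,
\[
H_*(\Omega\pp{X}{A})\cong E_K\diamond\bigotimes_{i=1}^mT(B_i,C_i).
\]
\end{thm}

Write $\Phi_1$ and $\Phi_2$ for the two sides, as functors of $m$-tuples of pairs. We first reduce to connected subspaces. Replace a pair $(X,A)$ by its singular complex. Form $(X^1,A^1)$ by attaching to $X$ and $A$ one new edge from the base point to each vertex of $A$. Put $(X^2,A^2)=(X^1\cup_XX^1,A^1\cup_AA^1)$, and let $j_1,j_2$ be the two inclusions of $(X^1,A^1)$. These constructions are functorial, and $A^1$ and $A^2$ are connected. We apply them to all $m$ pairs at once.

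\begin{lem}\label{lem:eq}
For $\Phi=\Phi_1$ and $\Phi=\Phi_2$, the diagram
\[
\Phi(X,A)\longrightarrow\Phi(X^1,A^1)\rightrightarrows\Phi(X^2,A^2)
\]
is an equalizer.
\end{lem}
\begin{proof}
As vector spaces, both functors are graded by $\prod_i\pi_1(X_i)$. For $\Phi_2$ the grading comes from the factors $B_i$, and it is preserved by the $\delta_i$. Suppose each $X_i$ is replaced by a connected pointed covering and $A_i$ by its full preimage. Then $Y_i$ is unchanged, and $\pp{X}{A}$ is replaced by its preimage in the product of the coverings. So both functors are replaced by their parts graded by the corresponding subgroup.

The space $X^1/X$ is a wedge of circles. Let $\Pi$ be its fundamental group, so that $\pi_1(X^2/X)=\Pi*\Pi$. Suppose $\xi\in\Phi(X^1,A^1)$ satisfies $j_1\xi=j_2\xi$, and decompose it according to the grading by $\prod_i\Pi_i$. The two copies of $\Pi$ in $\Pi*\Pi$ meet trivially, and $j_1$ is injective on $\Phi$ because the fold map is a left inverse. Hence $\xi$ is concentrated over the identity of $\prod_i\Pi_i$.

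It therefore suffices to prove the lemma for the coverings $\hat X^l\to X^l$ pulled back from the universal coverings of $X^l/X$, $l=1,2$. Each $\hat X^l$ is a tree of copies of $X$, joined by edges whose ends lie in copies of $A$. Let $\iota\co X\to\hat X^1$ be the base copy. Collapsing each branch outside it to its vertex of attachment gives a retraction of pairs $r\co\hat X^1\to X$. In the same way we obtain a retraction $r'\co\hat X^2\to\hat X^1$ of $j_1$. Then
\[
r\iota=\mathrm{id},\qquad r'j_1=\mathrm{id},\qquad r'j_2=\iota r .
\]
So $X\to\hat X^1\rightrightarrows\hat X^2$ is a split equalizer of pairs, and every functor preserves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By Lemma \ref{lem:eq}, a natural isomorphism $\Phi_1\cong\Phi_2$ on pairs with connected $A_i$ extends uniquely to all pairs. So assume that the $A_i$ are connected. Let $G_i'\subset G_i$ be the Kan loop groups of the reduced singular complexes of $A_i\subset X_i$. Then $(\W G_i,\W G_i')$ is a natural model of $(X_i,A_i)$, and the action of $G_i$ on $G_i/G_i'$ models that of $\Omega X_i$ on $Y_i$. We write $Y_i=G_i/G_i'$ and put
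\[
\mathbb T=\Tot\bigotimes_iT(kG_i,kY_i).
\]
This is a dg algebra whose differential, the simplicial one, anticommutes with the derivations $\delta_i$. Normalization is exact, so Lemma \ref{lem:forms} gives $\Tot\cL_K(kG,kG')=\cE_K\diamond\mathbb T$. By Theorem \ref{thm:chains},
\[
H_*(\Omega\pp{X}{A})\cong H(\cE_K\diamond\mathbb T).
\]

The Eilenberg--Zilber and K\"unneth theorems give $H(\mathbb T)\cong\bigotimes_iT(B_i,C_i)$. This isomorphism respects the product and the $\delta_i$. Indeed, on both sides these operations are the same linear combinations of maps induced by multiplications, actions, diagonals, projections and base points of the $G_i$ and $Y_i$. Consequently the dg algebra $M=\cE_K\otimes\mathbb T$ satisfies
\[
H(M)\cong E_K\otimes\bigotimes_iT(B_i,C_i)
\]
as an algebra with derivations $D_i$.

Now Lemma \ref{lem:split}(b) gives $H(Z(M))\cong Z(H(M))$. Grade $M$ by assigning $\alpha-\beta\in\ZZ^m$ to $(\cE_K)_\alpha\otimes\mathbb T^\beta$. The differential preserves this grading and each $D_i$ is homogeneous. In grade $0$ the last isomorphism is $H(\cE_K\diamond\mathbb T)\cong E_K\diamond\bigotimes_iT(B_i,C_i)$.
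\end{proof}

\begin{remark}
For connected $A_i$ the field was used only in the K\"unneth isomorphisms. In that case the theorem holds over any commutative ring $k$ over which the $B_i$ and $C_i$ are flat, even if $E_K$ has torsion. Theorem \ref{thm:chains} needs no flatness at all.
\end{remark}

\begin{exm}
Let $A_i=*$, so that $C_i=B_i$. The proof of Lemma \ref{lem:forms}, with the isomorphism $b_0\otimes b_1\mapsto\sum b_0'\otimes b_0''b_1$, gives $T(B_i,B_i)\cong\cT(B_i,k)$. By Lemma \ref{lem:split}(b), $H_*(\Omega\underline X^K)$ is the homology of $\cL_K$ for the pairs $k\subset B_i$. For flag $K$ this is the graph product of the $B_i$, by Theorem \ref{thm:alg}. We recover the description in \cite{Dob} and \cite[Corollary 4.3]{Cai}.
\end{exm}

\begin{exm}
Let $(X_i,A_i)=(BS^3,BS^1)$, so that $Y_i\simeq S^2$ and $B_i=\Lambda[x_i]$ with $|x_i|=3$. For degree reasons $T(B_i,C_i)=k\langle t_i\rangle\otimes\Lambda[x_i]$, with $|t_i|=1$ and $\delta_i=0$. Thus for every $K$ we have an isomorphism of algebras
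\[
H_*(\Omega\pp{X}{A})\cong\Big(\bigoplus_\alpha Z(E_K)_\alpha\otimes t_1^{\alpha_1}\cdots t_m^{\alpha_m}\Big)\otimes\Lambda[x_1,\dots,x_m].
\]
If $K$ consists of two points, then $E_K=k\langle u_1,u_2\rangle/(u_1^2,u_2^2)$. Counting dimensions with Lemma \ref{lem:split}(a) gives $Z(E_K)=k[u_1u_2+u_2u_1]$. This yields the example in the introduction, with $w=(u_1u_2+u_2u_1)\otimes t_1t_2$.
\end{exm}

\section{On the coproduct}\label{sec:cop}
Let $n=(n_1,\dots,n_m)$ be a tuple of positive integers. Let $M_i$ be the free monoid on $x_{i1},\dots,x_{in_i}$, and put $M^\sigma=\prod_{i\in\sigma}M_i$. The simplicial monoid $\sr(M)$ maps to $\prod_iM_i$. Let $\cC_K(n)$ be the preimage of the element $v=(x_{i1}\cdots x_{in_i})_{i=1}^m$. It is a simplicial set depending only on $K$ and $n$, with finitely many simplices in each dimension. These simplicial sets take over the role of the configuration spaces of Dobrinskaya \cite{Dob}.

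The algebra $\cT(kM_i,k)$ is free on the $x_{il}$ and $\delta x_{il}$. Grade it by $M_i$, giving both $x_{il}$ and $\delta x_{il}$ the grade $x_{il}$. Let $T(n)$ be the part of $\bigotimes_i\cT(kM_i,k)$ of grade $v$. For the pairs $k\subset kM_i$, the maps \eqref{zigzag} preserve the grading by $\prod_iM_i$. Together with Lemma \ref{lem:split}(b) they give an isomorphism
\begin{equation}\label{iso:C}
H_*(\cC_K(n))\cong E_K\diamond T(n).
\end{equation}

Fix an index $i$, drop it from the notation, and put $r=n_i$. The corresponding tensor factor of $T(n)$ has a basis $\omega_J=z_1\cdots z_r$, $J\subset\{1,\dots,r\}$, where $z_l=\delta x_l$ for $l\in J$ and $z_l=x_l$ otherwise. Consider the formula
\begin{equation}\label{def:theta}
\omega_J\otimes(y_1,\dots,y_{r-1},g)\longmapsto\prod_{l\in J}[y_l-y_{l-1}]\cdot g,\qquad y_r=gy_0,
\end{equation}
with the product in increasing order of $l$. After expansion, each term is a map $Y^{r-1}\times\Omega X\to Y^{|J|}\times\Omega X$ built from diagonals, projections, the base point and the action. On homology, \eqref{def:theta} therefore defines linear maps $C^{\otimes(r-1)}\otimes B\to T^{|J|}(B,C)$ depending only on the pointed module coalgebra $(B,C,y_0)$. Taking the tensor product over $i$ gives
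\[
\theta_n\co T(n)\otimes P_n\longrightarrow\bigotimes_iT(B_i,C_i),\qquad P_n=\bigotimes_i\big(C_i^{\otimes(n_i-1)}\otimes B_i\big).
\]

\begin{thm}\label{thm:cop}
Each $\theta_n$ is a map of multicomplexes. Through \eqref{iso:C} and Theorem \ref{thm:hom} it induces a map of coalgebras
\[
\rho_n=E_K\diamond\theta_n\co H_*(\cC_K(n))\otimes P_n\longrightarrow H_*(\Omega\pp{X}{A}).
\]
The images of the $\rho_n$ span $H_*(\Omega\pp{X}{A})$. Hence the coproduct is the unique one for which all $\rho_n$ are coalgebra maps.
\end{thm}
\begin{proof}
By the proof of Lemma \ref{lem:eq}, passing from $(X,A)$ to $(X^1,A^1)$ is injective on $B$, on $C$ and on $\Phi_1$. By naturality we may assume, for the first two statements, that the $A_i$ are connected. We use the simplicial groups $G_i'\subset G_i$ and $Y_i=G_i/G_i'$ as before.

Fix a simplicial degree of the $G_i$. A choice of elements $g_{il}\in G_i$ defines homomorphisms $M_i\to G_i$, $x_{il}\mapsto g_{il}$. These give a map from the diagram \eqref{zigzag} for $k\subset kM_i$ to the one for $kG_i'\subset kG_i$. We claim that on the parts of grade $v$ this map is unchanged by a move
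\[
(g_{il},g_{i,l+1})\longmapsto(g_{il}h,\ h^{-1}g_{i,l+1}),\qquad h\in G_i'.
\]
It is enough to check this on $\sr(\cL)$, which maps onto the other two terms. Its part of grade $v$ is spanned by products of homogeneous elements of the various copies of the $\cL^\sigma$. The grades of these factors in $M_i$ are consecutive subwords of $x_{i1}\cdots x_{in_i}$, possibly empty. If $x_{il}$ and $x_{i,l+1}$ occur in the same factor, its image is unchanged because $\delta h=0$. Otherwise one factor is multiplied by $h$ on the right, and a later one by $h^{-1}$ on the left. The factors between them have empty grade in $M_i$, so their images commute with $h$. This proves the claim.

The orbits of these moves on $G^r$ are parametrized by $Y^{r-1}\times G$, through $y_l=g_1\cdots g_ly_0$ and $g=g_1\cdots g_r$. So we obtain compatible maps from the three parts of grade $v$, tensored with the chains on
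\[
P=\prod_i(Y_i^{n_i-1}\times G_i),
\]
to the three total complexes used in Theorem \ref{thm:chains}. Note that $H_*(P)=P_n$.

On the right-hand term the map is induced by substitution in forms, which commutes with the $\delta_i$. By the relations $\delta g=[gy_0-y_0]g$ and $g[c]=[gc]g$, this substitution is given by \eqref{def:theta}. Hence $\theta_n$ is a map of multicomplexes, and the induced map on homology is $\rho_n$. On the left-hand term, the map on homology is the cross product followed by the map induced by a simplicial map $\cC_K(n)\times P\to\wt\Gamma$. So $\rho_n$ is a coalgebra map.

For the last statement let the pairs be arbitrary. Take $J=\{1,\dots,r-1\}$ in \eqref{def:theta} and restrict to $\bar C^{\otimes(r-1)}\otimes B$. Every term which omits one of $y_1,\dots,y_{r-1}$ vanishes there. The only remaining term is $[y_1]\cdots[y_{r-1}]g$, which maps onto $T^{r-1}(B,C)$. So the sum of all $\theta_n$ is surjective. By \eqref{iso:add} the functor $E_K\diamond-$ preserves direct sums and surjections, and hence the sum of all $\rho_n$ is surjective.
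\end{proof}

\begin{cor}
For fixed $K$, the Hopf algebra $H_*(\Omega\pp{X}{A};k)$ is a functor of the pointed module coalgebras $(H_*(\Omega X_i),H_*(Y_i),y_0)$, including morphisms not induced by maps of spaces. In particular, for pointed $CW$ complexes $A_i$ with cones $CA_i$, the Hopf algebra $H_*(\Omega\pp{CA}{A};k)$ depends only on $K$ and the pointed coalgebras $H_*(A_i;k)$.
\end{cor}
\begin{proof}
A morphism of pointed module coalgebras induces an algebra map by Theorem \ref{thm:hom}. This map commutes with the $\rho_n$, so it preserves coproducts by Theorem \ref{thm:cop}. For $(CA_i,A_i)$ we have $B_i=k$ and $Y_i\simeq A_i$.
\end{proof}

\begin{exm}
The action cannot be left out of the data. The pairs $(\mathbb{C}P^\infty,*)$ and $\mathbb{C}P^\infty\times(D^2,S^1)$ have the same $B$ and the same $C$. When $K$ consists of two points, the first gives $\Lambda[x_1]*\Lambda[x_2]$ with $|x_i|=1$. The second gives $H_*(S^1\times S^1\times\Omega S^3)$, which is graded commutative.
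\end{exm}

\section{Appendix: amalgams of algebras}\label{sec:app}
The following facts are classical; see Cohn \cite{Coh} for the normal form and Dicks \cite{Dic} for the Mayer--Vietoris sequence. Part (c) extends the last statement of \cite[Theorem 5.1]{Cai}. We include the short proofs.

Let $Q_1,\dots,Q_r$ be graded algebras containing $R$. Suppose that each $Q_j$ is a free left $R$-module on a homogeneous basis $\{1\}\sqcup\mathcal B_j$, and let $Q$ be their coproduct under $R$. A word $b_1\cdots b_l$, $l\ge0$, is \emph{alternating} if its letters lie in $\bigsqcup_j\mathcal B_j$ and adjacent letters lie in different sets $\mathcal B_j$.

\begin{lem}\label{lem:amalg}
\begin{itemize}
\item[(a)] $Q$ is a free left $R$-module on the alternating words. It is a free left $Q_j$-module on those not beginning in $\mathcal B_j$.
\item[(b)] Let $f_j\co Q_j\to Q'_j$ be quasi-isomorphisms under $R$ between dg algebras as above. Suppose they are also graded by a nonnegative height, with $R$ in height $0$ and $d$ of height $-1$. Then $Q\to Q'$ is a quasi-isomorphism.
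\item[(c)] Let $k$ be a field and let the $Q_j$ be compatibly augmented, with zero differential. Then the map to $\bar B(Q)$ from the coproduct of the complexes $\bar B(Q_j)$ under $\bar B(R)$ is a quasi-isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
(a) The left $R$-span of the alternating words equals $\sum Q_jw$, summed over the words $w$ not beginning in $\mathcal B_j$. It is thus stable under every $Q_j$, so it is $Q$. In the same way the abstract free left $R$-module on the alternating words is $\bigoplus Q_jw$. It therefore carries actions of all $Q_j$ extending that of $R$, and hence an action of $Q$. An alternating word, applied to the empty word, gives itself. This proves independence.

(b) Filter $Q$ by the subcomplexes $F_l$ spanned by products of at most $l$ elements of the $Q_j$, with $F_0=R$. By (a), multiplication
\[
\bigoplus_{j_a\ne j_{a+1}}(Q_{j_1}/R)\otimes_R\dots\otimes_R(Q_{j_l}/R)\longrightarrow F_l/F_{l-1}
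\]
takes a left $R$-basis to a left $R$-basis. The complexes $Q_j/R$ and $Q_j'/R$ are free on the left and bounded below in height. So these tensor products are derived tensor products, and the $f_j$ induce quasi-isomorphisms on all $F_l/F_{l-1}$.

(c) Choose the $\mathcal B_j$ in the augmentation ideals, and let $N\subset k^r$ consist of the vectors with sum zero. Consider the sequence of right $Q$-modules
\[
0\longrightarrow N\otimes(k\otimes_RQ)\longrightarrow\bigoplus_jk\otimes_{Q_j}Q\longrightarrow k\longrightarrow0 .
\]
By (a) it is, as a sequence of vector spaces, a direct sum over alternating words. The empty word contributes $0\to N\to k^r\to k\to0$. A word beginning in $\mathcal B_j$ contributes the isomorphism $N\to k^{r-1}$ which forgets the $j$th coordinate. So the sequence is exact.

Apply the two-sided bar construction $B(-,Q,k)$. Since $Q$ is free on the left over $R$ and over each $Q_j$, the change of rings maps
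\[
\bar B(R)\to B(k\otimes_RQ,Q,k),\qquad\bar B(Q_j)\to B(k\otimes_{Q_j}Q,Q,k)
\]
are quasi-isomorphisms. The coproduct in question is the cokernel of the injection $N\otimes\bar B(R)\to\bigoplus_j\bar B(Q_j)$, so the five lemma applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Cai} L. Cai, \emph{On the graph products of simplicial groups and connected Hopf algebras}, arXiv:2306.16625.
\bibitem{Coh} P. M. Cohn, \emph{On the free product of associative rings}, Math. Z. 71 (1959), 380--398.
\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.
\bibitem{Dav} M. W. Davis, \emph{Right-angularity, flag complexes, asphericity}, with corrigenda, arXiv:1102.4670.
\bibitem{Dic} W. Dicks, \emph{Mayer--Vietoris presentations over colimits of rings}, Proc. London Math. Soc. 34 (1977), 557--576.
\bibitem{Dob} N. Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.
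\bibitem{Fro} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.
\bibitem{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.
\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.
\bibitem{PRV} T. Panov, N. Ray and R. Vogt, \emph{Colimits, Stanley--Reisner algebras, and loop spaces}, arXiv:math/0202081.
\bibitem{PT} T. Panov and S. Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, arXiv:1709.00388.
\bibitem{SV25} L. Stanton and F. Vylegzhanin, \emph{Anick's conjecture for polyhedral products}, arXiv:2506.15573.
\bibitem{SV26} L. Stanton and F. Vylegzhanin, \emph{A colimit decomposition for the loop homology of polyhedral products}, arXiv:2604.25344.
\bibitem{Vyl} F. Vylegzhanin, \emph{Loop homology of moment-angle complexes in the flag case}, arXiv:2403.18450.
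\end{thebibliography}

\end{document}
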